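\documentclass[12pt,a4paper,intlimits,sumlimits]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openpb}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A short proof of the kernel formula]{A short proof of the kernel formula\\ for fractional gradient bilinear forms\\ with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

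\begin{document}

\begin{abstract}
Dipierro, Sportelli and Valdinoci proved that, under a Dini condition on the matrix $A(x)$, any symmetric kernel representing the form $\int A\,D^su\cdot D^sv$ is an explicit principal value integral. We give a proof that needs only dominated convergence and Lebesgue's differentiation theorem. It rests on the observation that the form, evaluated on two mollifiers, is already a smooth truncation of that integral. The Dini condition is needed only pointwise and almost everywhere.

We also give short proofs of their other principal results, including the negative answers to two questions of Shieh and Spector. Both answers turn out to be negative for every symmetric matrix that is not divergence free.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The energy of an elliptic operator $-\operatorname{div}(A(x)\nabla u)$ has a nonlocal analogue, built on the Riesz fractional gradient. We fix $N\ge1$ and $s\in(0,1)$ and write this gradient, for $u\in C_c^\infty(\R^N)$, as
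\begin{equation}\label{Ds}
D^su(z):=d_{N,s}\int_{\R^N}\big(u(z)-u(z-w)\big)H(w)\,dw,
\end{equation}
where
\[
H(w):=\frac{w}{|w|^{N+s+1}}\qquad\mbox{and}\qquad
d_{N,s}:=\frac{2^s\,\Gamma\left(\frac{N+s+1}{2}\right)}{\pi^{N/2}\,\Gamma\left(\frac{1-s}{2}\right)}.
\]
A bounded measurable matrix $A:\R^N\to\R^{N\times N}$ then defines the bilinear form
\begin{equation}\label{form}
\B_A(u,v):=\int_{\R^N}A(z)D^su(z)\cdot D^sv(z)\,dz,
\end{equation}
studied by Shieh and Spector in \cite{SS1,SS2}.

Much of the theory of nonlocal equations deals instead with energies made of pairwise interactions, so one would like to pass from one description to the other. Let $\Delta$ be the diagonal of $\R^N\times\R^N$. We say that $k\in L^1_{\rm loc}(\R^{2N}\setminus\Delta)$ \emph{represents} $\B_A$ if $k(x,y)=k(y,x)$ and, for all $u,v\in C_c^\infty(\R^N)$,
\begin{equation}\label{rep}
\B_A(u,v)=\iint_{\R^{2N}}(u(x)-u(y))(v(x)-v(y))\,k(x,y)\,dx\,dy.
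\end{equation}
For instance (see \cite[Section 3]{DPV}), the form of the identity matrix is represented by
\begin{equation}\label{identity}
\frac{c_{N,s}}{2|x-y|^{N+2s}},\qquad\mbox{where}\quad
c_{N,s}:=\frac{4^s s\,\Gamma\left(\frac N2+s\right)}{\pi^{N/2}\,\Gamma(1-s)}.
\end{equation}
We call $A$ uniformly elliptic if $A(x)\xi\cdot\xi\ge\lambda_A|\xi|^2$ for some $\lambda_A>0$ and all $x,\xi\in\R^N$. The following question is \cite[Open Problem 1.10]{SS2}.

\begin{openpb}\label{OP}
For $A$ bounded, measurable and uniformly elliptic, is $\B_A$ represented by some $k\ge0$ with
\begin{alignat}{2}
\label{near}&\lambda\le |x-y|^{N+\alpha}k(x,y)\le\Lambda\quad&&\mbox{if }0<|x-y|\le1,\\
\label{far}&|x-y|^{N+\eta}k(x,y)\le M&&\mbox{if }|x-y|>1,
\end{alignat}
for suitable $\alpha\in(0,2)$ and $\eta,\lambda,\Lambda,M>0$?
\end{openpb}

Dipierro, Sportelli and Valdinoci answered it in the negative, for constant matrices in \cite{DSV1} and for variable ones in \cite{DSV2}. The central result of \cite{DSV2} is a formula for the kernel, \cite[Theorem 1.4]{DSV2}, on which the later theorems of that paper are built. Our purpose is to give a simpler proof of this formula. We then prove, also by short arguments, all the other theorems stated in the introduction of \cite{DSV2}. No result of \cite{DSV1,DSV2} is used in any proof.

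\subsection{The representation formula}
For $x\ne y$ we set, whenever the limit exists,
\begin{equation}\label{kappa}
\kappa_A(x,y):=-\frac{d_{N,s}^2}{2}\lim_{\e\searrow0}\int_{\R^N\setminus(B_\e(x)\cup B_\e(y))}H(z-x)\cdot A(z)H(z-y)\,dz.
\end{equation}
The regularity assumed in \cite{DSV2} is that, for every compact set $K\subset\R^N$,
\begin{equation}\label{UD}
\int_0^1\frac{\omega_{A,K}(r)}{r^{1+s}}\,dr<+\infty,\qquad\mbox{where}\quad
\omega_{A,K}(r):=\sup_{\substack{z,w\in K\\|z-w|\le r}}|A(z)-A(w)|.
\end{equation}
We need less. Let us call $x$ a \emph{Dini point} of $A$ if
\begin{equation}\label{PD}
\int_{B_1(x)}\frac{|A(z)-A(x)|}{|z-x|^{N+s}}\,dz<+\infty.
\end{equation}
Under \eqref{UD}, every point is a Dini point.

\begin{theorem}\label{MAIN}
Let $A$ be bounded and measurable, and let almost every point be a Dini point of $A$. If $k_A$ represents $\B_A$, then, for almost every $(x,y)$, the limit in \eqref{kappa} exists and
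\[
k_A(x,y)=\kappa_A(x,y).
\]
In particular, there is at most one representing kernel, up to null sets.
\end{theorem}

This contains \cite[Theorem 1.4]{DSV2} (see also Remark \ref{UNB} for unbounded matrices). By Tonelli's theorem, it applies to every bounded $A\in W^{s,1}_{\rm loc}$, and so to coefficients that jump across a smooth interface. Neither symmetry nor ellipticity of $A$ is required.

The expression \eqref{kappa} goes back to Lo and Rodrigues \cite[Theorem 2.6]{LR}, and it is related to the equivalence kernels of nonlocal vector calculus \cite{DGOK,DG,DGMS}. The derivation in \cite{LR} expands $\B_A$ into a triple integral. As noted in \cite{DSV2}, it does not establish that the principal value exists. The proof in \cite{DSV2} has four stages:
\begin{enumerate}
\item the form of the truncated gradients is rewritten with a truncated kernel, by means of a triple integral (Lemma 3.2 there);
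\item the truncated gradients converge in $L^2$, and hence the forms converge (Lemmata 3.3 and 3.4, and Theorem 3.1);
\item the truncated kernels converge, locally uniformly off the diagonal (Lemma~3.5);
\item the limit is identified with $k_A$ through the uniqueness result \cite[Lemma 2.5]{DSV1}, which relies on tensor products of distributions.
\end{enumerate}

We evaluate \eqref{rep} on just two mollifiers, centered at $x$ and $y$. The right hand side is then $-2$ times an average of $k_A$ near $(x,y)$. The fractional gradient of a mollifier is a multiple of a smoothed copy of $H$, so the left hand side is a multiple of the integral in \eqref{kappa}, with a smooth cutoff in place of the sharp one. All that remains is to check, at the single pair $(x,y)$, that the limit does not depend on the cutoff. Stages (1), (2) and (4) disappear, together with the uniformity in stage (3). This is why the pointwise condition \eqref{PD} suffices.

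We keep two elementary devices from \cite{DSV2}: test functions with disjoint supports, and the subtraction of a constant from the factor multiplying an odd singularity. The idea of comparing a truncated singular kernel with a mollified one is classical, and it underlies Cotlar's inequality, see \cite[Chapter 3]{Duo}.

The same test functions give the value of $\kappa_A$ for constant matrices. The result is in \cite[Theorem 1.2]{DSV1} and \cite[Corollary 1.5]{DSV2}, and our computation treats all $N$ and $s$ at once.

\begin{corollary}\label{CONST}
If $A$ is constant and symmetric, then, for $x\in\R^N$, $r>0$ and $e\in\mathbb S^{N-1}$,
\[
\kappa_A(x,x+re)=\frac{c_{N,s}}{4s\,r^{N+2s}}\big((N+2s)\,e\cdot Ae-\tr(A)\big).
\]
Any kernel representing $\B_A$ agrees with this function almost everywhere.
\end{corollary}

\subsection{The kernel near the diagonal and at infinity}
A symmetric matrix $A$ is called divergence free if $\int A\nabla\zeta\,dz=0$ for all $\zeta\in C_c^\infty(\R^N)$. When $N=1$, this means that $A$ is constant. The next statement collects \cite[Theorems 1.6, 1.7 and 1.9]{DSV2}. We read all three off one identity, Lemma~\ref{SPLIT}.

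\begin{theorem}\label{PROPS}
Let $A$ be bounded and satisfy \eqref{UD}. The following hold, with $C$ depending only on $N$, $s$ and $\|A\|_{L^\infty}$.
\begin{enumerate}
\item[(i)] For all $x_\star\in\R^N$ and $h\ne0$,
\[
\limsup_{L\to+\infty}\frac1{(2L)^N}\bigg|\int_{x_\star+[-L,L]^N}\kappa_A(x,x+h)\,dx\bigg|\le\frac{C}{|h|^{N+2s}}.
\]
\item[(ii)] Let $A$ be symmetric and $K$ be compact. Uniformly in $x\in K$ and $e\in\mathbb S^{N-1}$,
\begin{equation}\label{freeze}
\lim_{r\searrow0}r^{N+2s}\kappa_A(x,x+re)=\frac{c_{N,s}}{4s}\big((N+2s)\,e\cdot A(x)e-\tr(A(x))\big).
\end{equation}
Moreover,
\[
\inf_{x\in K}\big((N+2s)\lambda_{\min}(A(x))-\tr(A(x))\big)>0
\]
if and only if, for some $r_K>0$, the quantity $|x-y|^{N+2s}\kappa_A(x,y)$ lies between two positive constants for $x\in K$ and $0<|x-y|\le r_K$.
\item[(iii)] Let $A$ be symmetric. Then $A$ is divergence free if and only if
\begin{equation}\label{decay}
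\lim_{|x|\to+\infty}|x|^{N+s}\kappa_A(x,y)=0\quad\mbox{for all }y\in\R^N.
\end{equation}
In this case, $|\kappa_A(x,y)|\le C|x-y|^{-N-2s}$ for all $x\ne y$.
\end{enumerate}
\end{theorem}

\subsection{The two questions of Shieh and Spector}
Let $T(t):=\min\{\max\{t,0\},1\}$. Along with Open Problem \ref{OP}, it was asked in \cite[Open Problem 1.9]{SS2} whether $\B_A(T(u),T(u))\le\B_A(u,u)$ always holds. For constant matrices, this property was characterized by Carbotti \cite{Car}. An earlier counterexample concerning Open Problem~\ref{OP} is discussed in \cite{LR}.

\begin{theorem}\label{NEG}
Let $A$ be bounded, measurable and symmetric. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $A$ satisfies \eqref{UD}, and $(N+2s)\lambda_{\min}(A(x_0))<\tr(A(x_0))$ at some point $x_0$;
\item[(ii)] $A$ is not divergence free.
\end{enumerate}
Then no nonnegative kernel represents $\B_A$, and $\B_A(T(u),T(u))>\B_A(u,u)$ for some $u\in C_c^\infty(\R^N)$.
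\end{theorem}

Case (i) contains \cite[Theorem 1.8]{DSV2}. Case (ii), for which we know no earlier reference, contains the instability result \cite[Theorem 1.10]{DSV2}. Indeed, the uniformly elliptic matrices
\[
A_n(x):=\Big(1-\frac{\tanh x_1}{n}\Big)\,{\rm Id},\qquad n\ge2,
\]
used there for $N=1$, are not divergence free, so Open Problem \ref{OP} has a negative answer for each of them. They converge uniformly, with all their derivatives, to the identity, for which the answer is positive by \eqref{identity}.

\subsection{The exponents}
Finally, \cite[Theorems 1.2 and 1.3]{DSV2} read as follows. The second is proved there by dilating a test function. We observe that dilations also give the first, with no need for oscillating test functions.

\begin{theorem}\label{EXP}
Let $A$ be bounded, measurable and uniformly elliptic. Let $k$ be a measurable function such that \eqref{rep} holds whenever $u=v\in C_c^\infty(\R^N)$. Let $\alpha\in(0,2)$ and $\eta,\lambda,\Lambda,M>0$.
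\begin{enumerate}
\item[(i)] If $k$ satisfies \eqref{near} and $|k|$ satisfies \eqref{far}, then $\alpha=2s$.
\item[(ii)] If $k$ satisfies \eqref{far} and the upper bound in \eqref{near} with $\alpha=2s$, then $\eta\le2s$.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}
Section \ref{S2} contains the whole proof of Theorem~\ref{MAIN}. Theorems \ref{PROPS}, \ref{NEG} and \ref{EXP} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, and Corollary \ref{CONST} in Appendix \ref{APP}.

\section{Proof of Theorem \ref{MAIN}}\label{S2}

We begin with some immediate consequences of \eqref{Ds}. Let $u\in C_c^\infty(\R^N)$. Since $|u(z)-u(z-w)|\le C\min\{1,|w|\}$, the field $D^su$ is bounded and continuous. Also,
\begin{equation}\label{outside}
D^su=-d_{N,s}\,H*u\quad\mbox{outside }\supp u,
\end{equation}
and therefore
\begin{equation}\label{bound}
|D^su(z)|\le C_u(1+|z|)^{-N-s}\quad\mbox{for all }z\in\R^N.
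\end{equation}
Finally, $D^s$ commutes with translations, maps even functions to odd fields, and satisfies
\begin{equation}\label{scaling}
D^s\big(u(\cdot/R)\big)=R^{-s}(D^su)(\cdot/R)\quad\mbox{for }R>0.
\end{equation}

By a \emph{regularization} of $H$ we mean a family $(G_\e)_{\e>0}$ of vector fields, each bounded, measurable and odd, such that $|G_\e|\le C|H|$ with $C$ independent of $\e$, and $G_\e\to H$ in $C^1$ on every compact subset of $\R^N\setminus\{0\}$ as $\e\searrow0$.

\begin{lemma}\label{CUT}
Let $A$ be bounded and measurable, and let $x\ne y$ be Dini points of $A$. For every regularization of $H$, the limit
\begin{equation}\label{J}
\lim_{\e\searrow0}\int_{\R^N}G_\e(z-x)\cdot A(z)G_\e(z-y)\,dz
\end{equation}
exists and is finite, and its value does not depend on the regularization.
\end{lemma}

\begin{proof}
Let $\rho:=|x-y|/2$. Outside $B_\rho(x)\cup B_\rho(y)$, the integrand is dominated by $C|z-x|^{-N-s}$, which is integrable there.

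Since $G_\e$ is odd, the integral over $B_\rho(x)$ equals
\[
\int_{B_\rho(x)}G_\e(z-x)\cdot\big(A(z)G_\e(z-y)-A(x)G_\e(x-y)\big)\,dz.
\]
For small $\e$, the fields $G_\e(\cdot-y)$ are uniformly bounded and uniformly Lipschitz on $B_\rho(x)$. Hence this integrand is dominated by
\[
C\,\frac{|A(z)-A(x)|+|z-x|}{|z-x|^{N+s}},
\]
which is integrable on $B_\rho(x)$, by \eqref{PD} and because $s<1$. The same applies to $B_\rho(y)$, after exchanging $x$ with $y$ and $A$ with $A^T$.

On each of the three regions, dominated convergence now gives a finite limit, obtained by writing $H$ in place of $G_\e$.
\end{proof}

From now on, $\phi\in C_c^\infty(B_1)$ is a fixed nonnegative radial function of integral one, and
\[
\phi_\e^x(z):=\e^{-N}\phi\Big(\frac{z-x}{\e}\Big).
\]

\begin{proposition}\label{BUMP}
Let $A$ be bounded and measurable, and let $x\ne y$ be Dini points of $A$. Then the limit in \eqref{kappa} exists, and
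\begin{equation}\label{bump}
\kappa_A(x,y)=-\frac12\lim_{\e\searrow0}\B_A(\phi_\e^y,\phi_\e^x).
\end{equation}
\end{proposition}

\begin{proof}
The family $H\chi_{\R^N\setminus B_\e}$ is a regularization of $H$, and for it \eqref{J} is the limit in \eqref{kappa}.

The family $G_\e:=-d_{N,s}^{-1}D^s\phi_\e^0$ is another one. Indeed, $G_\e$ is odd, and \eqref{bound} and \eqref{scaling} give $|G_\e(w)|\le C(\e+|w|)^{-N-s}$. By \eqref{outside}, outside $B_\e$ the field $G_\e$ is the mollification $H*\phi_\e^0$, which converges to $H$ in $C^1$ on compact sets not containing the origin. For this family, the integral in \eqref{J} is $d_{N,s}^{-2}\B_A(\phi_\e^y,\phi_\e^x)$.

By Lemma \ref{CUT}, the two limits exist and agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Almost every $(x,y)$ is both a pair of distinct Dini points of $A$ and a Lebesgue point of $k_A$. Fix such a pair. For small $\e$, the functions $u:=\phi_\e^y$ and $v:=\phi_\e^x$ have disjoint supports, so
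\begin{equation}\label{disjoint}
(u(a)-u(b))(v(a)-v(b))=-v(a)u(b)-u(a)v(b).
\end{equation}
By \eqref{rep} and the symmetry of $k_A$,
\[
-\frac12\B_A(\phi_\e^y,\phi_\e^x)=\iint_{\R^{2N}}\phi_\e^x(a)\,\phi_\e^y(b)\,k_A(a,b)\,da\,db.
\]
As $\e\searrow0$, the left hand side tends to $\kappa_A(x,y)$, by Proposition \ref{BUMP}. The right hand side is a mollification of $k_A$ in $\R^{2N}$, evaluated at a Lebesgue point, so it tends to $k_A(x,y)$.
\end{proof}

\begin{remark}\label{UNB}
The boundedness of $A$ is a standing assumption in \cite{DSV2}, but it is not repeated in the statement of \cite[Theorem 1.4]{DSV2}. Our proof can do without it. It suffices that $A$ be locally bounded, as it is under \eqref{UD}, and that \eqref{form} converge absolutely for all test functions.

Indeed, the global bound served only to dominate the integrand of \eqref{J} outside the two balls. Since $\phi$ is radial, both regularizations above have the form $g(|w|/\e)H(w)$, with $g$ a bounded scalar function tending to $1$ at infinity. The integrand is thus
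\[
g(|z-x|/\e)\,g(|z-y|/\e)\,f(z),\qquad\mbox{where}\quad f(z):=H(z-x)\cdot A(z)H(z-y).
\]
For the second regularization and any fixed $\e$, it is integrable by assumption. Hence $f$ is integrable near infinity, and $C|f|$ is the required dominating function.
\end{remark}

\section{Proof of Theorem \ref{PROPS}}\label{S3}

For $A$ bounded and satisfying \eqref{UD}, we consider, as in \cite[Section 7]{DSV2}, the field
\[
V_A(x):=\int_{\R^N}\big(A(x+w)-A(x)\big)H(w)\,dw=\lim_{\e\searrow0}\int_{\R^N\setminus B_\e}A(x+w)H(w)\,dw.
\]
The function $x\mapsto\int|A(x+w)-A(x)|\,|H(w)|\,dw$ is locally bounded. Thus $V_A$ is locally bounded, and Fubini's theorem applies when we integrate it over a bounded set. If $Q$ is a cube of side $2L$, the symmetric difference of $Q$ and $Q+w$ has measure at most $C|Q|\min\{1,|w|/L\}$, whence
\begin{equation}\label{mean}
\frac1{|Q|}\bigg|\int_QV_A(x)\,dx\bigg|\le C\int_{\R^N}\frac{\min\{1,|w|/L\}}{|w|^{N+s}}\,dw\le\frac{C}{L^s}.
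\end{equation}

For $e\in\mathbb S^{N-1}$, we also define the matrix
\[
P_e(w):=H(w)\otimes H(w-e)+H(w)\otimes e-e\otimes H(w-e).
\]
Since $H(\pm e)=\pm e$, it is $O(|w|^{1-N-s})$ near $0$ and $O(|w-e|^{1-N-s})$ near $e$. At infinity it is $O(|w|^{-N-s})$, so $P_e\in L^1(\R^N)$. We use the Euclidean norm and product on matrices, so that $\langle A,a\otimes b\rangle=a\cdot Ab$. By rotation, the integral of $|P_e|$ against a bounded radial function does not depend on $e$.

The next identity is an exact version of the estimate in \cite[Proposition 7.1]{DSV2}.

\begin{lemma}\label{SPLIT}
Let $A$ be bounded and satisfy \eqref{UD}. For $x\in\R^N$, $r>0$ and $e\in\mathbb S^{N-1}$,
\begin{equation}\label{split}
\begin{split}
-\frac{2r^{N+2s}}{d_{N,s}^2}\,\kappa_A(x,x+re)&=r^s\,e\cdot\big(V_A(x+re)-V_{A^T}(x)\big)\\
&\qquad+\int_{\R^N}\langle A(x+rw),P_e(w)\rangle\,dw.
\end{split}
\end{equation}
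\end{lemma}

\begin{proof}
Let $y:=x+re$. By the homogeneity of $H$, the integrand in \eqref{kappa} equals
\[
\frac{e\cdot\big(A(z)H(z-y)-A^T(z)H(z-x)\big)}{r^{N+s}}+\frac1{r^{2N+2s}}\Big\langle A(z),P_e\Big(\frac{z-x}r\Big)\Big\rangle.
\]
We integrate over $\R^N\setminus(B_\e(x)\cup B_\e(y))$ and let $\e\searrow0$. The integral of $A(z)H(z-y)$ tends to $V_A(y)$, because this function is bounded near $x$. Likewise, the integral of $A^T(z)H(z-x)$ tends to $V_{A^T}(x)$. The last term is integrable, and the substitution $z=x+rw$ gives \eqref{split}.
\end{proof}

In the next lemma and in Appendix \ref{APP} we use that
\begin{equation}\label{symbol}
\widehat{D^su}(\xi)=i\xi|\xi|^{s-1}\widehat u(\xi)\quad\mbox{for }u\in C_c^\infty(\R^N),
\end{equation}
where $\widehat u(\xi):=(2\pi)^{-N/2}\int u(x)e^{-ix\cdot\xi}\,dx$, see \cite[Theorem 1.4]{SS1}. The lemma comes from the known identity $D^s(-\Delta)^{(1-s)/2}=\nabla$, see e.g.\ \cite{KS}.

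\begin{lemma}\label{DIV}
Let $A$ be bounded, measurable and symmetric. If $\int A\,D^s\psi\,dz=0$ for all $\psi\in C_c^\infty(\R^N)$, then $A$ is divergence free.
\end{lemma}

\begin{proof}
We have $\|\psi-\psi(\cdot-w)\|_{L^1}\le2\min\{1,|w|\}\|\psi\|_{W^{1,1}}$. Hence $D^s$ is bounded from $W^{1,1}(\R^N)$ to $L^1(\R^N)$. By density, the hypothesis and \eqref{symbol} extend to all functions in $W^{1,1}(\R^N)$.

The same bound holds for $(-\Delta)^{(1-s)/2}$, which has the form \eqref{Ds} with a multiple of $|w|^{-N-1+s}$ in place of $H$. Applying it to $\zeta\in C_c^\infty(\R^N)$ and to its derivatives, we find that $\psi:=(-\Delta)^{(1-s)/2}\zeta\in W^{1,1}(\R^N)$. By \eqref{symbol}, $D^s\psi=\nabla\zeta$, and so $\int A\nabla\zeta\,dz=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PROPS}]
We use repeatedly that the last integral in \eqref{split} is at most $C$ in absolute value.

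(i) We take $re=h$ in \eqref{split} and average over the cube. By \eqref{mean}, applied to $A$ and $A^T$, the mean of $|h|^{N+2s}\kappa_A(x,x+h)$ is at most $C(1+|h|^sL^{-s})$ in absolute value. Now let $L\to+\infty$.

(ii) Let $m(t):=\sup\{|A(x+h)-A(x)|:x\in K,\ |h|\le t\}$. This function is bounded and tends to $0$ with $t$. We subtract from \eqref{split} the same identity for the constant matrix $A(x)$, whose field $V$ vanishes. For $x\in K$ and $r\le1$, we get
\[
r^{N+2s}\big|\kappa_A(x,x+re)-\kappa_{A(x)}(x,x+re)\big|\le Cr^s\sup_{K+\overline{B_1}}|V_A|+C\int_{\R^N}m(r|w|)\,|P_e(w)|\,dw.
\]
The right hand side is independent of $x$ and $e$, and it tends to $0$ with $r$ by dominated convergence. Corollary \ref{CONST} then gives \eqref{freeze}. The equivalence follows, since the convergence is uniform, the limit is bounded, and $\min_e e\cdot A(x)e=\lambda_{\min}(A(x))$.

(iii) We write $V:=V_A=V_{A^T}$. Let $A$ be divergence free. By mollification, $\int A\nabla\zeta\,dz=0$ for every compactly supported Lipschitz function $\zeta$. For $0<\e<R$, the field $H\chi_{B_R\setminus B_\e}$ is the gradient of a radial function of this kind, and therefore
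\[
\int_{B_R\setminus B_\e}A(x+w)H(w)\,dw=0\quad\mbox{for all }x\in\R^N.
\]
Thus $V\equiv0$, and \eqref{split} gives $|\kappa_A(x,y)|\le C|x-y|^{-N-2s}$. This implies \eqref{decay}.

Conversely, assume \eqref{decay}. Following \cite{DSV2}, we first show that $V$ is affine. Since $\kappa_A$ is symmetric, dividing \eqref{split} by $r^s$ shows that $e\cdot V(x+re)\to e\cdot V(x)$ as $r\to+\infty$. This limit is unchanged when $x$ moves in the direction $e$, so
\[
(V(y)-V(x))\cdot(y-x)=0\quad\mbox{for all }x,y\in\R^N.
\]
For $W:=V-V(0)$, this gives first $W(x)\cdot x=0$ and then $W(x)\cdot y=-W(y)\cdot x$. Hence $W$ is linear. Consequently $V(x)$ is the mean of $V$ over any cube centered at $x$, and \eqref{mean} forces $V\equiv0$. By Fubini's theorem, for every $\psi\in C_c^\infty(\R^N)$,
\begin{align*}
\int_{\R^N}A\,D^s\psi\,dz&=d_{N,s}\iint_{\R^{2N}}\psi(x)\big(A(x)-A(x+w)\big)H(w)\,dx\,dw\\
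&=-d_{N,s}\int_{\R^N}\psi\,V\,dx=0.
\end{align*}
Lemma \ref{DIV} now shows that $A$ is divergence free.
\end{proof}

\section{Proof of Theorem \ref{NEG}}\label{S4}

We use a standard observation from the theory of Dirichlet forms \cite{FOT}, which also appears in \cite[Lemma 6.1]{DSV2}.

\begin{lemma}\label{PAIR}
Let $A$ be bounded, measurable and symmetric. Suppose that $\B_A(\varphi,\psi)>0$ for two nonnegative functions $\varphi,\psi\in C_c^\infty(\R^N)$ with disjoint supports. Then both conclusions of Theorem \ref{NEG} hold.
\end{lemma}

\begin{proof}
By \eqref{disjoint}, a nonnegative representing kernel would give $\B_A(\varphi,\psi)\le0$. For the second conclusion, we may assume that $\varphi\le1$. If $\tau>0$ and $u:=\varphi-\tau\psi$, then $T(u)=\varphi$ and
\[
\B_A(T(u),T(u))-\B_A(u,u)=2\tau\B_A(\varphi,\psi)-\tau^2\B_A(\psi,\psi),
\]
which is positive for small $\tau$.
\end{proof}

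\begin{proof}[Proof of Theorem \ref{NEG}]
In each case we produce a pair as in Lemma \ref{PAIR}.

(i) By \eqref{freeze}, there is $y\ne x_0$ with $\kappa_A(x_0,y)<0$. By \eqref{bump}, we have $\B_A(\phi_\e^y,\phi_\e^{x_0})>0$ for all small $\e$.

(ii) By Lemma \ref{DIV}, there is $\varphi\in C_c^\infty(\R^N)$ with $b:=\int A\,D^s\varphi\,dz\ne0$. Every test function is the difference of two nonnegative ones, so we may take $\varphi\ge0$. Let $e:=b/|b|$ and $\psi:=\phi(\cdot-2e)$. Since $b\cdot H>0$ on $B_1(2e)$, formula \eqref{outside} gives
\[
b\cdot D^s\psi(0)=d_{N,s}\int_{\R^N}\psi(z)\,b\cdot H(z)\,dz>0.
\]
The field $A\,D^s\varphi$ is integrable, and $D^s\psi$ is bounded and continuous. Hence, by \eqref{scaling} and dominated convergence,
\[
R^s\,\B_A\big(\varphi,\psi(\cdot/R)\big)=\int_{\R^N}A(z)D^s\varphi(z)\cdot(D^s\psi)(z/R)\,dz\longrightarrow b\cdot D^s\psi(0)>0
\]
as $R\to+\infty$. Since $\psi(\cdot/R)$ vanishes on $B_R$, the functions $\varphi$ and $\psi(\cdot/R)$ form the required pair for large $R$.
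\end{proof}

\section{Proof of Theorem \ref{EXP}}\label{S5}

Let $u_R:=\phi(\cdot/R)$. By \eqref{scaling} and the assumptions on $A$, the energy $\B_A(u_R,u_R)$ lies between two positive multiples of $R^{N-2s}$ for all $R>0$. For $\beta\in(0,2)$, we have
\[
E_\beta(R):=\iint_{\R^{2N}}\frac{(u_R(x)-u_R(y))^2}{|x-y|^{N+\beta}}\,dx\,dy=R^{N-\beta}E_\beta(1),\qquad 0<E_\beta(1)<+\infty.
\]

\begin{proof}[Proof of Theorem \ref{EXP}]
(i) Take $u=v=u_R$ in \eqref{rep}. Both in the right hand side and in $E_\alpha(R)$, the region $\{|x-y|>1\}$ contributes at most $C\|u_R\|_{L^2}^2\le CR^N$ in absolute value. So \eqref{near} gives
\[
\lambda E_\alpha(1)R^{N-\alpha}-CR^N\le\B_A(u_R,u_R)\le\Lambda E_\alpha(1)R^{N-\alpha}+CR^N.
\]
Letting $R\searrow0$, we obtain $\alpha=2s$.

(ii) If $\eta>2s$, we choose $\beta$ with $2s<\beta<\min\{\eta,2\}$. Then $k(x,y)\le C|x-y|^{-N-\beta}$ for all $x\ne y$. Hence $R^{N-2s}\le CR^{N-\beta}$, which fails for large $R$.
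\end{proof}

\appendix

\section{Proof of Corollary \ref{CONST}}\label{APP}

We write a negative power of $|\xi|$ as a superposition of Gaussians, as in the classical treatment of Riesz potentials \cite[Chapter V]{St}:
\begin{equation}\label{gauss}
|\xi|^{2s-2}=\frac1{\Gamma(1-s)}\int_0^{+\infty}\exp(-t|\xi|^2)\,\frac{dt}{t^s}.
\end{equation}
Let $p_t(h):=(4\pi t)^{-N/2}\exp(-|h|^2/(4t))$. For $\sigma>0$ and $h\ne0$, the substitution $\tau=|h|^2/(4t)$ gives
\begin{equation}\label{gamma}
\int_0^{+\infty}p_t(h)\,\frac{dt}{t^{1+\sigma}}=\frac{4^\sigma\,\Gamma\left(\frac N2+\sigma\right)}{\pi^{N/2}\,|h|^{N+2\sigma}}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{CONST}]
The Fourier multiplier $-(\xi\cdot A\xi)\exp(-t|\xi|^2)$ acts as convolution with
\[
q_t(h):=\sum_{i,j=1}^NA_{ij}\,\partial_i\partial_jp_t(h)=\Big(\frac{h\cdot Ah}{4t^2}-\frac{\tr(A)}{2t}\Big)p_t(h).
\]
Let $u,v\in C_c^\infty(\R^N)$ have disjoint supports. By Plancherel's identity, \eqref{symbol} and \eqref{gauss},
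\begin{align*}
\B_A(u,v)&=\int_{\R^N}(\xi\cdot A\xi)\,|\xi|^{2s-2}\,\widehat u(\xi)\,\overline{\widehat v(\xi)}\,d\xi\\
&=-\frac1{\Gamma(1-s)}\int_0^{+\infty}\iint_{\R^{2N}}v(a)\,u(b)\,q_t(a-b)\,da\,db\,\frac{dt}{t^s}.
\end{align*}
The supports are a positive distance apart, so the last integral converges absolutely, by \eqref{gamma}, and we may integrate in $t$ first. Using \eqref{gamma} with $\sigma=1+s$ and $\sigma=s$, we find
\[
q(h):=\frac1{\Gamma(1-s)}\int_0^{+\infty}q_t(h)\,\frac{dt}{t^s}
=\frac{c_{N,s}}{2s\,|h|^{N+2s}}\Big((N+2s)\frac{h\cdot Ah}{|h|^2}-\tr(A)\Big).
\]
We now take $u:=\phi_\e^y$ and $v:=\phi_\e^x$. Since $q$ is continuous away from the origin, \eqref{bump} gives $\kappa_A(x,y)=q(x-y)/2$, which is the stated formula. The last assertion follows from Theorem \ref{MAIN}.
\end{proof}

\end{document}
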